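\documentclass{amsart}
\usepackage{amssymb,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lessapprox}
\newcommand{\ga}{\gtrapprox}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\begin{document}
\title[Exact rates in the invariance principle]{Exact rates in the weak invariance principle for deterministic and random intermittent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 37A50, 60F17; Secondary 37E05, 37H12}
\keywords{Neutral fixed point, random dynamical systems, invariance principle, Wasserstein distance, Prokhorov distance, optimal coupling}

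\begin{abstract}
We determine the speed at which Birkhoff sums of intermittent maps converge to Brownian motion. We treat vector-valued H\"older observables and quenched i.i.d.\ compositions of Liverani--Saussol--Vaienti maps whose smallest parameter $\alpha$ lies in $(0,1/2)$. A single map is a special case. The main result (Theorem \ref{thm:coupling}) shows that the error of the best Brownian approximation is asymptotically one half of the displacement during the longest laminar phase. For nondegenerate observables this gives asymptotic equivalents, with explicit constants, for the Prokhorov distance and for the $q$-Wasserstein distances, $q<1/\alpha$, on path space (Theorem \ref{thm:rates}). If the parameter $\alpha$ has positive probability, their orders are $n^{-(1-2\alpha)/(2+2\alpha)}$ and $n^{\alpha-1/2}$ respectively. The method also gives the exact constants in Donsker's theorem for independent vectors with power tails.
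\end{abstract}
\maketitle

\section{Introduction}

Orbits of an interval map with a neutral fixed point alternate between chaotic bursts and long laminar phases. When the laminar phases have finite variance, rescaled Birkhoff sums still converge to Brownian motion. The speed of this convergence, in the Prokhorov or Wasserstein metrics on path space, has been studied in a series of papers beginning with Antoniou and Melbourne \cite{AM}. These papers give upper bounds. As far as we know the true rate has remained open, even for a single map.

Our aim is to find this rate, together with its constant. The answer is easy to describe. During a laminar phase the Birkhoff sum travels along a line segment, which a Brownian path cannot follow. The best the Brownian path can do is to wait at the midpoint of the segment. We show that this can be arranged, and that all other errors are smaller by a power of $n$. The problem is thereby reduced to the law of the longest laminar phase. We control that law, for a fixed realization of the maps, by the method of Bahsoun and Bose \cite{BB}.

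We consider the Liverani--Saussol--Vaienti (LSV) maps \cite{LSV}
$$T_\gamma(x)=\begin{cases}x(1+(2x)^\gamma),&x\in[0,\frac12],\\ 2x-1,&x\in(\frac12,1].\end{cases}$$
Let $\nu$ be any probability measure on $[\alpha,\beta]$, where
$$0<\alpha=\min\operatorname{supp}\nu<\tfrac12,\qquad \beta<\infty,\qquad\text{and put } p:=1/\alpha>2 .$$
Thus $\nu$ may be a point mass, and it may charge maps that have no finite absolutely continuous invariant measure. Let $\omega=(\omega_k)_{k\in\mathbb Z}$ have law $\mathbb P=\nu^{\mathbb Z}$, let $\sigma$ be the shift, and write $T^k_\omega=T_{\omega_{k-1}}\circ\dots\circ T_{\omega_0}$. The symbols $\mathbb P,\mathbb E$ refer to $\omega$, while $P,E$ refer to all other randomness, with $\omega$ fixed.

\subsection{The Birkhoff process}
Let $z_0$ be uniform on $[0,1]$ and $z_k=T_\omega^kz_0$. Fix a H\"older function $f:[0,1]\to\mathbb R^d$ and set
$$X_k=f(z_k),\qquad S_k=\sum_{0\le j<k}(X_j-EX_j).$$
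Partial sums are extended to real times by linear interpolation. In Section \ref{sec:quenched} we construct the equivariant measures $\mu_\omega=h_\omega\,dx$ and the stationary density $h=\mathbb Eh_\omega$, and we show that $n^{-1}\Cov S_n$ converges almost surely to a nonrandom matrix $\Sigma$. Put
$$\bar f=\int fh\,dx,\qquad c=f(0)-\bar f,\qquad\theta=\tfrac12h(\tfrac12)>0 .$$

Let $W$ be Brownian motion with covariance $\Sigma$. We compare $B_n(s)=n^{-1/2}S_{ns}$, $0\le s\le1$, with $B=W|_{[0,1]}$. With $\|\cdot\|$ denoting the supremum of the Euclidean norm, the Wasserstein and Prokhorov distances are
$$\cW_q(B_n,B)=\inf\bigl(E\|B_n-B\|^q\bigr)^{1/q},\qquad
\pi(B_n,B)=\inf\{r:P(\|B_n-B\|>r)\le r\},$$
where both infima also run over all couplings. (This form of $\pi$ is Strassen's theorem \cite{St}.)

\subsection{Earlier work}
For i.i.d.\ real summands with $p$ moments, the Prokhorov bound $O(n^{-(p-2)/(2p+2)})$ is classical; see Borovkov \cite{Bo} and Koml\'os, Major and Tusn\'ady \cite{KMT}. For deterministic dynamics, upper bounds are due to Antoniou and Melbourne \cite{AM}, Liu and Wang \cite{LW}, Paviato \cite{Pa}, Fleming-V\'azquez \cite{F}, and Melbourne and Wang \cite{MW}. None of these dynamical bounds is better than $n^{-1/4}$. For random Young towers, Liu, Saussol, Vaienti and Wang \cite{LSVW} obtain a quenched bound $O(n^{-1/4+\delta})$ for a self-normalized process, with $\delta$ depending on the tails, and they note that their method cannot pass $n^{-1/4}$. Fleming-V\'azquez and Wang \cite{FW} have recently given upper bounds for sequential and random LSV maps with all parameters below $1/2$.

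The closest work in method is that of Cuny, Dedecker, Korepanov and Merlev\`ede \cite{CDKM}. For a single LSV map and $d=1$ they prove an almost sure approximation with error $o(n^\alpha(\log n)^{\alpha+\eps})$, and show that one cannot take $\eps=0$. This points to the Wasserstein exponent found below, although an almost sure bound does not by itself control either distance.

\subsection{Statement of the main results}
Let $M_n$ be the length of the longest run of times $k\in[0,n)$ with $z_k\le\frac12$. Given a coupling of $z_0$ and $W$, put
$$\Delta_n=\sup_{0\le t\le n}|S_t-W_t| .$$

\begin{theorem}\label{thm:coupling}
Suppose that $\Sigma$ is positive definite. Let $\alpha<\kappa<(1+2\alpha)/4$ and $\eps>0$. There is $\delta_0>0$ such that the following hold for almost every $\omega$ and all large $n$.
\begin{enumerate}
\item For every coupling and every $t>0$,
$$P\bigl(\Delta_n<\tfrac12|c|M_n-t\bigr)\le n^{1-\delta_0}t^{-p}.$$
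\item There is a coupling such that
$$P\bigl(\Delta_n>\tfrac12|c|M_n+t\bigr)\le
\begin{cases}n^{1-\delta_0}t^{-p},&0<t\le n^\kappa,\\ n^{1+\eps}t^{-p},&t>n^\kappa.\end{cases}$$
\end{enumerate}
\end{theorem}

The size of $M_n$ is governed by the average repulsion from the origin. Define $v$, $u$, $a_n$ and, when $c\ne0$, $t_n$ by
$$v(x)=\int(2x)^\gamma d\nu(\gamma),\quad v(u(t))=\frac1{\alpha t},\quad
\theta nu(a_n)=1,\quad\theta nu(t_n)=\frac{|c|t_n}{2\sqrt n}.$$

\begin{theorem}\label{thm:rates}
Suppose that $c\neq0$ and that $\Sigma$ is positive definite. (For $d=1$ the first condition implies the second.) Then for almost every $\omega$:
\begin{enumerate}
\item $\displaystyle \cW_q(B_n,B)\sim\frac{|c|}2\,\Gamma(1-\alpha q)^{1/q}\frac{a_n}{\sqrt n}$ for $1\le q<p$;
\item $\displaystyle \pi(B_n,B)\sim\frac{|c|}2\,\frac{t_n}{\sqrt n}$;
\item $\cW_q(B_n,B)=n^{1/2-(p-1)/q+o(1)}$ for $p\le q<\infty$.
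\end{enumerate}
Statements (1) and (2) also hold when $z_0$ has law $\mu_\omega$.
\end{theorem}

Suppose for instance that $\nu\{\alpha\}>0$, as is the case for a single map and for the two-map model of \cite{BB}. With $A=\frac14h(\frac12)(\alpha\nu\{\alpha\})^{-1/\alpha}$ we have $\theta u(t)\sim At^{-p}$, and so
\begin{equation}\label{eq:explicit}
\begin{split}
\cW_q(B_n,B)&\sim\tfrac12|c|A^\alpha\,\Gamma(1-\alpha q)^{1/q}\,n^{\alpha-\frac12}\qquad(1\le q<p),\\
\pi(B_n,B)&\sim\bigl(\tfrac12|c|A^\alpha\bigr)^{\frac1{1+\alpha}}\,n^{-\frac{1-2\alpha}{2+2\alpha}}.
\end{split}
\end{equation}
Both rates approach $n^{-1/2}$ as $\alpha\to0$, and no self-normalization is needed. If $\nu$ is uniform on $[\alpha,\beta]$, then $a_n\sim\frac{\beta-\alpha}{\alpha}(\theta n/2)^\alpha\log n$. In the exceptional case $c=0$, Theorem \ref{thm:coupling} shows that the distances in (1) and (2) are smaller by a power of $n$, but we do not determine their order.

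Section \ref{sec:quenched} contains the dynamical estimates and Section \ref{sec:gauss} the Gaussian couplings. Theorem \ref{thm:coupling} is proved in Section \ref{sec:proof} and Theorem \ref{thm:rates} in Section \ref{sec:rates}. In Section \ref{sec:iid} we obtain \eqref{eq:explicit} for independent summands.

\section{Quenched estimates}\label{sec:quenched}

Throughout, $\eta\in(0,\frac18]$ is a H\"older exponent of $f$, and $C$ is a constant that may change from line to line.

\subsection{Backward orbits}
Put $x_0(\omega)=1$, and let $x_t(\omega)$ be the preimage of $x_{t-1}(\sigma\omega)$ under the left branch of $T_{\omega_0}$. Then $z_k,\dots,z_{k+t-1}\le\frac12$ if and only if $z_k\le x_t(\sigma^k\omega)$.

For two maps, Bahsoun and Bose \cite{BB} find the asymptotics of $x_t(\omega)$ by telescoping $x^{-\alpha}$ along the orbit and applying Hoeffding's inequality to the increments. See \cite{G,BBR} for related estimates with continuous parameters. We follow this idea, using a coordinate adapted to $\nu$.

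\begin{lemma}\label{lem:key}
The function $u$ is regularly varying of index $-p$. For every $\eps>0$ and all large $t$,
$$\mathbb P\{|x_t(\omega)/u(t)-1|>\eps\}\le e^{-\sqrt t}.$$
\end{lemma}

\begin{proof}
As $x\to0$, the probability measures $(2x)^\gamma d\nu(\gamma)/v(x)$ converge to the point mass at $\alpha$. Hence $v$ is regularly varying of index $\alpha$ at $0$, and the first claim follows. By Karamata's theorem \cite{BGT},
$$\Phi(x):=\int_x^1\frac{dy}{yv(y)}\sim\frac1{\alpha v(x)}.$$
Fix $\lambda>0$, $\lambda\ne1$, and let $y_0=\lambda u(t)$ and $y_j=T^j_\omega y_0$. Then $\Phi(y_0)\sim\lambda^{-\alpha}t$. Given a small $\eps'>0$, choose $x_*\in(0,\frac12)$ with $(1+(2x_*)^\alpha)^{-1-\beta}\ge1-\eps'$. Let $\tau$ be the first $j$ with $y_j>x_*$. Put $g_j=(2y_j)^{\omega_j}/v(y_j)$ for $j<\tau$, and $g_j=1$ otherwise. Since $yv(y)$ is increasing and $y^{-\beta}v(y)$ is nonincreasing,
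$$(1-\eps')g_j\le\Phi(y_j)-\Phi(y_{j+1})\le g_j\qquad(j<\tau).$$
Also $\mathbb E[g_j\mid\omega_0,\dots,\omega_{j-1}]=1$ and $0\le g_j\le(2y_0)^\alpha/v(y_0)=t^{o(1)}$. By the martingale form of Hoeffding's inequality \cite{Ho}, outside a set of probability $\exp(-t^{1-o(1)})$ we have $|\sum_{j<k}g_j-k|\le\eps't$ for all $k\le t$. Assume this, with $\eps'$ small and $t$ large.

If $\lambda<1$, then $\tau\le t$ would give $\Phi(y_0)\le\Phi(x_*)+(1+\eps')t$, which is false. So $y_0\le x_t(\omega)$. Now let $\lambda>1$. Every point above $x_*$ enters $(\frac12,1]$ within a bounded number $k_*$ of steps. If $\tau\ge t-k_*$, then $\Phi(y_0)\ge(1-\eps')(t-k_*-\eps't)$, which is false. So $y_0>x_t(\omega)$.
\end{proof}

\begin{notation}
An event is \emph{negligible} if its probability decays faster than any power of $n$. Let $\Omega_n$ be the set of $\omega$ with $|x_t(\sigma^k\omega)/u(t)-1|\le\frac12$ for all $|k|\le n^2$ and $t\ge\log^4n$. By Lemma \ref{lem:key} its complement is negligible, so almost every $\omega$ lies in $\Omega_n$ for all large $n$. In quenched estimates we assume that $n$ is large, that $\omega\in\Omega_n$, and that all times are $O(n)$. We write $a\la b$ if $a\le C_\eps n^\eps b$ for every $\eps>0$, uniformly in $\omega\in\Omega_n$ and in the times involved. For example,
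\begin{equation}\label{eq:xt}
x_t(\sigma^k\omega)\la(1+t)^{-p}.
\end{equation}
\end{notation}

\subsection{A renewal representation}
We generate orbits from independent variables by splitting densities, in the spirit of \cite{K,CDKM,KL}. Put $K=1+\beta$ and $\Lambda\rho=x\rho'/\rho$. If $\rho_+$ is the push-forward of a positive density $\rho$ by one branch of $T_\gamma$, and $y=T_\gamma x$, then
\begin{equation}\label{eq:cone}
\Lambda\rho_+(y)=\begin{cases}(1-\vartheta)\bigl(\Lambda\rho(x)-(1+\gamma)\vartheta\bigr)&\text{(left branch)},\\[1mm] \frac y{1+y}\Lambda\rho(x)&\text{(right branch)},\end{cases}
\end{equation}
where $\vartheta=\gamma(2x)^\gamma/(1+(1+\gamma)(2x)^\gamma)\in[0,1)$. So each of the conditions $|\Lambda\rho|\le K$ and $\Lambda\rho\le0$ is preserved. Let $h_{s,k}$ be the density at time $k$ of an orbit that is uniform at time $s\le k$. Then $-K\le\Lambda h_{s,k}\le0$. In particular $h_{s,k}$ is nonincreasing, $h_{s,k}(1)\ge x^Kh_{s,k}(x)$, and on $[\frac12,1]$ the function $h_{s,k}$ is $4K$-Lipschitz and at most $2$.

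Call a probability density $\rho$ on $[0,1]$ \emph{admissible} if $|(\log\rho)'|\le K$. Then $\rho\ge2\lambda_0$, where $\lambda_0=e^{-K}/2$. Let $\xi_k=(\chi_k,U_k)$, $k\in\mathbb Z$, be i.i.d.\ \emph{innovations}, with $\chi_k$ Bernoulli$(\lambda_0)$ and $U_k$ uniform on $[0,1]$ and independent of $\chi_k$.

A \emph{chain} starts with a \emph{renewal} at some time $s$ and an admissible density. At a renewal time $k$ with density $\rho$, it proceeds as follows.
\begin{itemize}
\item Put $\tilde\rho=1$ if $\chi_k=1$, and $\tilde\rho=(\rho-\lambda_0)/(1-\lambda_0)$ otherwise.
\item Let $r_k$ be the integer $r\ge1$ for which the $U_k$-quantile of $\tilde\rho$ lies in $I_{k,r}=(x_r(\sigma^k\omega),x_{r-1}(\sigma^k\omega)]$.
\item The next renewal is at $k+r_k$. Its density is the normalized push-forward of $\tilde\rho|_{I_{k,r_k}}$ by $T^{r_k}_{\sigma^k\omega}$.
\end{itemize}
We call $[k,k+r_k)$ an \emph{excursion}, and put $r_k=0$ if $k$ is not a renewal time.

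The new density is admissible. Indeed $|(\log\tilde\rho)'|\le2K$, and if $r_k=1$ the right branch halves this bound. If $r_k\ge2$, then $|\Lambda\tilde\rho|\le K$ on $I_{k,r_k}\subset[0,\frac12]$, and \eqref{eq:cone} applies.

Each step samples a component of a mixture and then a branch of $T^r_{\sigma^k\omega}$, and passes to the conditional density. By induction, the excursion lengths have the same joint law as those of an orbit with the given density at time $s$. They determine that orbit, since the left branches do not contract and the right branch doubles lengths. From now on $(z_k)$ is the orbit of the \emph{main chain}, started uniformly at time $0$.

Unless stated otherwise, all chains use the same innovations. Two chains \emph{meet} at $k$ if both renew at $k$ and $\chi_k=1$. From then on they coincide, and so do their orbits. The first renewal at or after $k$, and all earlier ones, are determined by $(\xi_j)_{j<k}$.

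Since $\tilde\rho\le e^{2K}$, every chain satisfies
\begin{equation}\label{eq:r}
\{r_j>t\}\subset\{U_j\le e^{2K}x_t(\sigma^j\omega)\},\qquad\text{and hence}\qquad r_j\wedge n\la U_j^{-\alpha}.
\end{equation}
Summing $P(r_j>\max(b,k-j))$ over $j\le k+l$ gives, for $b\ge1$,
\begin{equation}\label{eq:long}
P(\text{an excursion longer than $b$ intersects }[k,k+l])\la(l+b)b^{-p}.
\end{equation}
Apply this with $l=0$ and $b=\lceil n^\eps\rceil$, and let $y=x_b(\sigma^k\omega)\ge u(b)/2$. We get $\int_0^yh_{s,k}\le\frac12$, so $h_{s,k}(y)\ge\frac12$ and $h_{s,k}(1)\ge y^K/2$. Since $\eps$ is arbitrary,
\begin{equation}\label{eq:lower}
h_{s,k}\ge h_{s,k}(1)\ga1 .
\end{equation}

The next proof is a version of Lindvall's coupling of renewal processes \cite{Li}.

\begin{lemma}\label{lem:meet}
Fix $\eps>0$ and consider two chains started no later than $s$. The following event is negligible: all their excursions intersecting $[s,s+l]$ have length at most $ln^{-\eps}$, but they do not meet in $[s,s+l]$.
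\end{lemma}

\begin{proof}
Put $s_0=s$. Given $s_i$, take for each chain its first renewal at or after $s_i$. Call these times $t_i'\le t_i''$, and put $s_{i+1}=t_i''+1$. Condition on the innovations before $s_i$, and suppose $t_i''\le s+l$. If $t_i'<t_i''$, the chain renewing at $t_i'$ also renews at $t_i''$ with probability at least $2\lambda_0\int_{1/2}^1h_{t_i',t_i''-1}$. This event is independent of $\chi_{t_i''}$. By \eqref{eq:lower}, the chains therefore meet at $t_i''$ with conditional probability at least $n^{-\eps/2}$. The same is clear if $t_i'=t_i''$. On the event in question, the first $\lfloor n^\eps\rfloor$ attempts take place in $[s,s+l]$ and all fail. This has probability at most $(1-n^{-\eps/2})^{\lfloor n^\eps\rfloor}$.
\end{proof}

Let $\mathcal C_k^l$ be the interval of points which, started at time $k$, use the same branches as $z_k$ during $[k,k+l)$. Form the corresponding interval for the chain started uniformly at time $\max(k-l,0)$, and let $X_k^l$ be the value of $f$ at its midpoint. Then $X_k^l$ depends only on the $\xi_j$ with $k-l\le j<k+l$.

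\begin{lemma}\label{lem:local}
Let $l\ge1$.
\begin{enumerate}
\item Two chains started no later than $k-l$ fail to meet in $[k-l,k]$ with probability $\la l^{1-p}$. In particular, $\|h_{s,k}-h_{k-l,k}\|_1\la l^{1-p}$ for $s\le k-l$.
\item $E|\mathcal C_k^l|^\eta+E|X_k-X_k^l|\la l^{1-p}$.
\item $|\Cov(X_j,X_k)|\la(1+|k-j|)^{1-p}$. The same holds for an orbit that is uniform at any time $s\le j\wedge k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\eps>0$; we may assume $l\ge n^\eps$. By \eqref{eq:long}, outside an event of probability $\la n^{p\eps}l^{1-p}$, no excursion of either chain that intersects $[k-l,k+l]$ is longer than $ln^{-\eps}$. Lemma \ref{lem:meet} then gives (1). Outside the same event the right branch is used at least $n^\eps-1$ times in $[k,k+l)$, so $|\mathcal C_k^l|\le2^{1-n^\eps}$. Together with (1) this gives (2). Finally, $X_j^l$ and $X_k^l$ are independent for $l=\lfloor|k-j|/2\rfloor$, which gives (3). The starting time played no role.
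\end{proof}

\subsection{Averaging over the environment}
Sum Lemma \ref{lem:local}(1) over dyadic scales, with $n$ equal to the scale. We find that $h_\omega=\lim_{s\to-\infty}h_{s,0}$ exists in $L^1$ almost surely, and that
\begin{equation}\label{eq:h}
\mathbb E\|h_\omega-h_{-l,0}\|_1\le l^{1-p+o(1)},\qquad\|h_{\sigma^l\omega}-h_{0,l}\|_1\le l^{1-p+o(1)}\quad\text{a.s.}
\end{equation}
The measures $\mu_\omega=h_\omega dx$ are equivariant, and $h=\mathbb Eh_\omega$ is stationary. The bounds on $h_{s,k}$ that followed \eqref{eq:cone} pass to $h_\omega$ and $h$, so $h(\frac12)>0$.

By \eqref{eq:h} and Lemma \ref{lem:local}(3), the matrices $\Sigma_t=\mathbb E\Cov_{\mu_\omega}(f,f\circ T_\omega^t)$ satisfy $|\Sigma_t|\le t^{1-p+o(1)}$. Define $\Sigma=\Sigma_0+\sum_{t\ge1}(\Sigma_t+\Sigma_t^\top)$. Below, $I$ and $J$ denote intervals of integers.

\begin{lemma}\label{lem:average}
After removing a negligible set from $\Omega_n$, we have for all $I\subset[0,n)$ and all integers $1\le g\le n$:
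\begin{gather}
\Bigl|\sum_{k\in I}(EX_k-\bar f)\Bigr|+\Bigl|\sum_{k\in I}\bigl(h_{0,k}(\tfrac12)-2\theta\bigr)\Bigr|\la|I|^{3/4},\label{eq:mean}\\
\Bigl|\Cov\sum_{k\in I}X_k-|I|\Sigma\Bigr|\la|I|g^{2-p}+\sqrt{g|I|}+g.\label{eq:cov}
\end{gather}
\end{lemma}

\begin{proof}
Suppose that $|\phi_k|\le b$ and that $\phi_k$ depends only on the $\omega_i$ with $|i-k|\le g$. Hoeffding's inequality, applied to each residue class modulo $2g+1$, gives
\begin{equation}\label{eq:hoeffding}
\Bigl|\sum_{k\in I}(\phi_k-\mathbb E\phi_k)\Bigr|\le Cb(\sqrt{g|I|}+g)\log n
\end{equation}
outside a negligible set. There are at most $n^3$ pairs $(I,g)$.

For \eqref{eq:mean}, take $g=\lceil|I|^{1/2}\rceil$ and replace $h_{0,k}$ by $h_{k-g,k}$. The terms with $k<g$ cost $O(g)$ in total. For each other term the $L^1$ error is $\la g^{-1}$, so by the Lipschitz bound the error at $\frac12$ is $\la g^{-1/2}$. By \eqref{eq:h}, the same bounds hold for $\mathbb Eh_{k-g,k}-h$. Now apply \eqref{eq:hoeffding}.

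For \eqref{eq:cov}, let
$$\phi_k=\Cov X_k+\sum_{t=1}^g\bigl(\Cov(X_k,X_{k+t})+\Cov(X_{k+t},X_k)\bigr),$$
computed for the orbit that is uniform at time $k-g$. Changing the density at time $k$ changes each covariance by at most a constant times the $L^1$ distance. So Lemma \ref{lem:local} and \eqref{eq:h} give
$$\Bigl|\Cov\sum_{k\in I}X_k-\sum_{k\in I}\phi_k\Bigr|\la|I|g^{2-p}+g,\qquad|\mathbb E\phi_k-\Sigma|\la g^{2-p}.$$
We always have $|\phi_k|\le Cn$, and $|\phi_k|\le b$ on $\Omega_n$ for some deterministic $b\la1$. Apply \eqref{eq:hoeffding} to $\phi_k\mathbf 1\{|\phi_k|\le b\}$, whose mean is $\mathbb E\phi_k+O(n^{-1})$.
\end{proof}

Taking $g=\lceil\sqrt n\rceil$ shows that $n^{-1}\Cov S_n\to\Sigma$ almost surely. Also $E|\sum_{k\in I}(X_k-\bar f)|\la|I|^{3/4}$, by \eqref{eq:mean} and Lemma \ref{lem:local}(3). Cutting $J\subset[0,n)$ into pieces of length about $|J|^{1/2}$, we deduce
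\begin{equation}\label{eq:max}
E\max_{I\subset J}\Bigl|\sum_{k\in I}(X_k-\bar f)\Bigr|\la|J|^{7/8}\le|J|^{1-\eta}.
\end{equation}

\subsection{The effect of one innovation}
Fix $j\in[0,n)$. Let $X^*$ be the process obtained when $\xi_j$ is replaced by an independent copy $\xi_j^*$. It has the law of $X$ and is independent of $\xi_j$. Put $\tilde X_k=f(0)$ for $k\in[j,j+r_j)$, and $\tilde X_k=X_k^*$ otherwise.

\begin{lemma}\label{lem:one}
We have $E\bigl[\sum_{0\le k<n}|X_k-\tilde X_k|\bigm|\xi_j\bigr]\la U_j^{-\alpha(1-\eta)}$.
\end{lemma}

\begin{proof}
If $k=j+r_j-1-i$ lies in the excursion, then $z_k\le x_i(\sigma^k\omega)$. By \eqref{eq:xt} and \eqref{eq:r}, these terms contribute $\la(r_j\wedge n)^{1-\eta}\la U_j^{-\alpha(1-\eta)}$.

If $k<j$, both orbits lie at time $k$ in $\mathcal C_k^{j-k}$, which is independent of $\xi_j$. By Lemma \ref{lem:local}(2), these terms contribute $\la\sum_{l\ge1}l^{1-p}\le C$.

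For $k\ge j+r_j$, condition on $(\xi_i)_{i\le j}$. If $j$ is not a renewal time, then $X=X^*$. Otherwise we have two chains, started at $j$ and $j+r_j$, both driven by $\xi_j^*,\xi_{j+1},\dots$. By Lemma \ref{lem:local}(1), the $k$th term contributes $\la(1+k-j-r_j)^{1-p}$, which is summable.
\end{proof}

\begin{lemma}\label{lem:positive}
If $a\in\mathbb R^d$ and $\langle a,c\rangle\ne0$, then $\langle a,\Sigma a\rangle>0$.
\end{lemma}

\begin{proof}
Let $t=\lceil n^\eps\rceil$ with $\eps$ small. For $0\le j<n/2$ put
$$A_j=\{\chi_j=1,\ x_{2t}(\sigma^j\omega)<U_j\le x_t(\sigma^j\omega)\}.$$
These events are independent, and $P(A_j)\ga t^{-p}$ by the definition of $\Omega_n$. On $A_j$ we have $U_j^{-\alpha}\la t$, and $r_j\in(t,2t]$ if $j$ is a renewal time. So $E[r_j\mid A_j]\ga t$ by \eqref{eq:lower}. Since $E[S_n\mid A_j]=E[\sum_{k<n}(X_k-X_k^*)\mid A_j]$, Lemma \ref{lem:one} and \eqref{eq:max} give
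$$\bigl|E[S_n\mid A_j]-cE[r_j\mid A_j]\bigr|\la t^{1-\eta}.$$
By Bessel's inequality,
$$\Var\langle a,S_n\rangle\ge\sum_jP(A_j)\langle a,E[S_n\mid A_j]\rangle^2\ga nt^{2-p}.$$
If $\langle a,\Sigma a\rangle=0$, then for small $\eps$ this contradicts \eqref{eq:cov} with $g=\lceil\sqrt n\rceil$.
\end{proof}

\section{Gaussian couplings}\label{sec:gauss}

In this section $q\ge1$ is arbitrary, and $\cW_q$ is taken with respect to the supremum norm on unscaled paths. We start from the following result.

\begin{proposition}[Zaitsev \cite{Z}, Theorem 3]\label{prop:Z}
Let $V_1,\dots,V_N$ be independent centered vectors in $\mathbb R^d$ with $\frac12\Id\le\Cov V_i\le2\Id$ and $Ee^{|V_i|/\lambda}\le2$, where $\lambda\ge1$. Then their partial sums are within $\cW_q$-distance $C_{q,d}\lambda^3\log(N+1)$ of the partial sums of independent centered Gaussian vectors with the same covariances.
\end{proposition}

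The hypotheses give $E|V_i|^k\le2\,k!\lambda^k$. So the laws lie in the Bernstein class $\mathcal B_d(8\lambda^3)$, and hence in the class $\mathcal A_d(C\lambda^3)$ used in that theorem; see \cite[Section 3]{Z}.

Our covariances will fluctuate like a random walk. Correcting this by a time change would cost $n^{1/4}$, so we use a dyadic construction as in \cite{KMT}. A similar obstacle is overcome in \cite{MR}.

\begin{lemma}\label{lem:compare}
Let $N\le n$. Let $C_i,C_i'$, $1\le i\le N$, be covariance matrices within $1/\log n$ of $\Id$ in operator norm, with $|\sum_{i\in J}(C_i-C_i')|\le\sqrt{|J|}$ for all $J$. Then the centered Gaussian walks $G,G'$ with these step covariances satisfy $\cW_q(G,G')=O(\log^2n)$.
\end{lemma}

\begin{proof}
Write $C_{a,b}=\sum_{a<i\le b}C_i$. Put $G_0=0$ and $G_N=C_{0,N}^{1/2}g$, with $g$ standard normal. Given neighbouring values $G_a,G_b$ with $b-a\ge2$, put $k=\lfloor(a+b)/2\rfloor$ and
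$$G_k=G_a+F(G_b-G_a)+Q^{1/2}g,\qquad F=C_{a,k}C_{a,b}^{-1},\quad Q=(C_{a,k}^{-1}+C_{k,b}^{-1})^{-1},$$
with a new standard normal $g$. This produces the law of $G$. Construct $G'$ in the same way from the same vectors $g$.

The hypotheses give $|F-F'|\le C(b-a)^{-1/2}$, $|Q-Q'|\le C(b-a)^{1/2}$ and $Q,Q'\ge C^{-1}(b-a)\Id$. Hence $|Q^{1/2}-Q'^{1/2}|\le C$, and likewise $|G_N-G_N'|\le C|g|$. Moreover $|F|+|\Id-F|\le1+C/\log n$. So $D=G-G'$ satisfies
$$|D_k|\le\Bigl(1+\frac C{\log n}\Bigr)\max(|D_a|,|D_b|)+C\frac{|G_b'-G_a'|}{\sqrt{b-a}}+C|g|.$$
There are $O(\log n)$ generations. Therefore $\max|D_k|$ is at most $C\log n$ times the largest norm of $2N$ centered Gaussian vectors with bounded covariances.
\end{proof}

In the next proof, conditioning on the innovations near block boundaries is borrowed from Berkes, Liu and Wu \cite{BLW}.

\begin{proposition}\label{prop:block}
Let $\Sigma$ be positive definite, $0<a<\frac12$ and $m=\lfloor n^a\rfloor$. Let $Y_k$, $0\le k<n$, be centered vectors bounded by a constant, where $Y_k$ is a function of the terms with $|j-k|\le m$ of an independent sequence $(\xi_j)$. Suppose that for all $I\subset[0,n)$,
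$$\Bigl|\Cov\sum_{k\in I}Y_k\Bigr|\la|I|,\qquad\Bigl|\Cov\sum_{k\in I}Y_k-|I|\Sigma\Bigr|\la m\sqrt{|I|}.$$
Then the partial sums of $(Y_k)$ are within $\cW_q$-distance $\la m$ of $W|_{[0,n]}$.
\end{proposition}

\begin{proof}
We may assume $\Sigma=\Id$. Fix $a'\in(a,\frac12)$ and put $\ell=\lceil n^{2a'}\rceil$. Since $a'$ is arbitrary, a bound $\la\sqrt\ell$ suffices.

Cut an interval $I$ with $|I|\le\ell$ into pieces of length $2m+1$. The sums over alternate pieces are independent, are $O(m)$, and have total variance $\la\ell$. By Bernstein's inequality there is $1\le\lambda\la1$ with
\begin{equation}\label{eq:bernstein}
E\exp\Bigl(\Bigl|\sum_{k\in I}Y_k\Bigr|\big/\lambda\sqrt\ell\Bigr)\le2 .
\end{equation}
So the largest oscillation over an interval of length $\ell$ is $\la\sqrt\ell$ in $L^q$, as it is for $W$. It is therefore enough to couple at multiples of $\ell$.

Let $Z_i=\sum_{(i-1)\ell\le k<i\ell}Y_k$ for $1\le i\le n/\ell$. Let $\cG_i=\sigma(\xi_j:|j-i\ell|\le m)$ and $\cG=\bigvee_{0\le i\le n/\ell}\cG_i$. Given $\cG$, the $Z_i$ are independent. The vector $Y_k$ is independent of $\cG$ unless $|k-i\ell|\le2m$ for some $i$, and in that case $E[Y_k\mid\cG]$ is $\cG_i$-measurable. Hence the vectors
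$$A_i=\sum_{|k-i\ell|\le2m}E[Y_k\mid\cG]$$
are independent, centered and $O(m)$. For an interval $J$, the sum $\sum_{i\in J}E[Z_i\mid\cG]$ is a sum of independent terms, which differs from $\sum_{i\in J}A_i$ only in two end terms of size $O(m)$. Its covariance is thus $\sum_{i\in J}\Cov A_i+O(m^2)$.

Put $C_i=\Cov(Z_i\mid\cG)$ and $C_i'=\ell\,\Id-\Cov A_i$. The law of total covariance and the hypothesis give $|\sum_{i\in J}(EC_i-C_i')|\la m\sqrt{\ell|J|}$. Conditioning on $\cG$ changes the covariance of only $O(m^2)$ pairs $(Y_j,Y_k)$ in a block, so $C_i=\Cov Z_i+O(m^2)$. Also $C_i$ is $\cG_{i-1}\vee\cG_i$-measurable. Apply Hoeffding's inequality to odd and even $i$ separately. Outside a negligible event in $\cG$ we obtain
$$\ell^{-1}\Bigl|\sum_{i\in J}(C_i-C_i')\Bigr|\la n^{a-a'}\sqrt{|J|}\qquad\text{for all }J.$$

Now condition on $\cG$. The vector $Z_i-E[Z_i\mid\cG]$ differs by $O(m)$ from a sum as in \eqref{eq:bernstein} that is independent of $\cG$. After division by $\sqrt\ell$, Proposition \ref{prop:Z} and then Lemma \ref{lem:compare} apply. They couple the partial sums of $Z_i-E[Z_i\mid\cG]$ to those of independent vectors $V_i\sim\mathcal N(0,C_i')$, with error $\la\sqrt\ell$ in $L^q$. On the negligible event we use the independent coupling, whose error is $O(n)$. Optimal couplings can be chosen measurably \cite[Corollary 5.22]{V}, so we may integrate over $\cG$.

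The conditional law of $(V_i)$ is nonrandom, so $(V_i)$ is independent of $\cG$. Thus the partial sums of $Z_i$ are within $\la\sqrt\ell$ of those of $V_i+A_i$. These vectors are independent with covariance $\ell\,\Id$, and a second application of Proposition \ref{prop:Z} completes the proof.
\end{proof}

The last lemma is the source of the factor $\frac12$. It says that a Gaussian vector absorbs a small independent centered perturbation at quadratic cost. The proof uses Moser's flow method \cite{Mo}.

\begin{lemma}\label{lem:absorb}
Let $G$ be a standard normal vector in any finite dimension. Let $H$ be independent of $G$, with $EH=0$ and $|H|\le\varrho\le1$. Then there is a standard normal vector $G'$, which is a function of $G+H$, such that
$$|G+H-G'|\le2\varrho^2(1+|G'|).$$
\end{lemma}

\begin{proof}
Let $\phi$ be the density of $G$. For $0\le s\le1$, the density $\phi_s(x)=E\phi(x-sH)$ of $G+sH$ solves $\partial_s\phi_s+\operatorname{div}(\phi_sb_s)=0$, where
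$$b_s(x)=\frac{E[He^{\psi}]}{E[e^\psi]},\qquad\psi=s\langle x,H\rangle-\tfrac12s^2|H|^2 .$$
The mean of $H$ under the probability weight proportional to $e^{\lambda\psi}$ vanishes at $\lambda=0$. Its derivative in $\lambda$ is the covariance of $H$ and $\psi$ under that weight. Hence $|b_s(x)|\le\varrho^2(1+|x|)$, and similarly $|\nabla b_s|\le\varrho^2$. The time-one map $\Psi$ of the flow of $b_s$ is therefore a diffeomorphism carrying $\phi_0$ to $\phi_1$. Gronwall's inequality gives $|\Psi(x)-x|\le(e^{\varrho^2}-1)(1+|x|)$. Take $G'=\Psi^{-1}(G+H)$.
\end{proof}

\section{Proof of Theorem \ref{thm:coupling}}\label{sec:proof}

\subsection{The lower bound}
A run of length $t$ in $[0,\frac12]$ lies in an excursion longer than $t$. So \eqref{eq:r} gives
\begin{equation}\label{eq:Mtail}
P(M_n\ge t)\le Cnu(t)\qquad(t\ge\log^4n).
\end{equation}
Let $[j,j+M_n)$ be a longest run. On it $z_k\le x_{j+M_n-k}(\sigma^k\omega)$. By \eqref{eq:xt} and \eqref{eq:mean},
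$$|S_{j+M_n}-S_j-cM_n|\la M_n^{1-\eta}.$$
Outside a negligible event, $|W_k-W_i|\le\sqrt{k-i}\,\log n$ for all integers $0\le i<k\le n$. Then, whatever the coupling,
$$2\Delta_n\ge|c|M_n-n^{o(1)}M_n^{1-\eta}.$$
For $n^{\alpha/2}\le t\le|c|n$, \eqref{eq:Mtail} shows that the probability in (1) is $\la nt^{-p/(1-\eta)}\le n^{1-\eta/2}t^{-p}$. For smaller $t$ the bound in (1) exceeds $1$, and for larger $t$ the event is empty. This proves (1) for any $\delta_0\le\eta/3$.

\subsection{Removing the long excursions}
Fix $\kappa'\in(\kappa,(1+2\alpha)/4)$. Choose $\delta_1>0$ with
$$\delta_1<\min\{\kappa'-\kappa,\ \alpha\eta/4,\ \tfrac12-\alpha\},\qquad2\kappa'-\tfrac12+5\delta_1<\alpha,$$
and put
$$\delta=\frac{\min(\delta_1,\eps)}{2p+4},\quad\zeta=n^{\delta-1},\quad m=\lfloor n^{\alpha-\alpha\delta/2}\rfloor,\quad N=\lfloor n^{\delta_1}\rfloor,\quad w=n/N .$$
Note that $m^{1-p}\le m\zeta\le n^{-1/2}$ and $m\le n^{\kappa'}\le w$.

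Call $j\in[0,n+m]$ a \emph{mark} if $U_j\le\zeta$, and let $\cM$ be the set of marks. Outside a negligible event, $|\cM|\le3n^\delta$. Put $R_j=n^{\alpha\delta/2}U_j^{-\alpha}$. Then $R_j\ge m$ at marks, and
\begin{equation}\label{eq:R}
P(R_j>t)\le n^{\delta/2}t^{-p},\qquad E[R_j;\,j\in\cM]\le Cm\zeta .
\end{equation}
By \eqref{eq:r}, every chain has $r_j\wedge n\le R_j$, and $r_j\le mn^{-\alpha\delta/4}$ if $j\in[0,n+m]$ is not a mark.

Let $\mathcal R=\bigcup_{j\in\cM}[j-m,j]$. For $0\le i\le n+m$ put $\xi_i'=\xi_i$ if $i\notin\mathcal R$. If $i\in\mathcal R$, let $\xi_i'$ be a new independent sample from the law of $\xi_0$ given $U_0>\zeta$. Conditioning on $\cM$ shows that $(\xi_i')$ is i.i.d.\ with that law, and is independent of
$$\cH=\sigma\bigl(\cM,(\xi_i)_{i\in\mathcal R}\bigr).$$
Let $X_k'$ be $X_k^m$ computed from $\xi'$, and let $S'$ be the centered partial sums of $X'$.

The law of $(X_j',X_k')$ is within $Cm\zeta$ of that of $(X_j^m,X_k^m)$ in total variation. By Lemma \ref{lem:local}(2), corresponding means and covariances of $X'$ and $X$ differ by $\la m\zeta$. Covariances of $X'$ vanish at lags above $2m$. Using Lemma \ref{lem:local}(3) for those lags, we get
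$$\Bigl|\Cov\sum_{k\in I}X_k'-\Cov\sum_{k\in I}X_k\Bigr|\la|I|m^2\zeta\le\min\bigl(|I|,m\sqrt{|I|}\bigr).$$
Since also $|I|m\zeta\le|I|^{1/2}$, the proof of \eqref{eq:max} applies to $X'$. By \eqref{eq:cov} with $g=m$, Proposition \ref{prop:block} applies to $X_k'-EX_k'$. So there is a Brownian motion $W'$ with covariance $\Sigma$ such that
\begin{equation}\label{eq:bulk}
\bigl\|\sup_{t\le n}|S_t'-W_t'|\bigr\|_p=O(n^{\alpha-\alpha\delta/4}).
\end{equation}
We build $W'$ from $\xi'$ and new independent randomness, so that $W'$ is independent of $\cH$.

\subsection{Restoring the long excursions}
For a mark $j$, let $\hat r_j$ be the value of $r_j$ for the chain started uniformly at $\max(j-m,0)$ with the original innovations. Call a mark $j$ \emph{isolated} if $R_j\le n^{\kappa'}$ and $j$ is farther than $10w$ from $0$, from $n$ and from every other mark. Put
$$L_t=\sum_{j\text{ isolated}}\bigl|[j,j+\hat r_j)\cap[0,t]\bigr|,$$
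where $|\cdot|$ is length. This process is $\cH$-measurable, and $L_n\le Nn^{\kappa'}$. Define
$$D_k=X_k-X_k'-c(L_{k+1}-L_k),\qquad D=\max_{t\le n}\Bigl|\sum_{k<t}D_k\Bigr| .$$
Note that $|D_k|\le C$. Let $J_j=[j-2R_j,j+2R_j]$. Call a mark $j$ \emph{regular} if it is isolated, $\hat r_j=r_j$, and
$$\max_{I\subset J_j}\Bigl|\sum_{k\in I}D_k\Bigr|\le n^{-\delta_1}R_j .$$
Finally put $Q=\max_{j\in\cM}R_j(n^{-\delta_1}+\mathbf 1\{j\text{ is not regular}\})$, with $\max\emptyset=0$.

\begin{lemma}\label{lem:D}
Outside a negligible event,
$$D\le1+Cn^\delta Q,\qquad\max_{j\text{ isolated}}\hat r_j\le M_n+1+Q .$$
\end{lemma}

\begin{proof}
Suppose that $k\in[0,n)$ lies in no $J_j$ with $j\in\cM$. Then $L_{k+1}=L_k$. Also $[k-m,k+m]$ is disjoint from $\mathcal R$, so $X_k'=X_k^m$. Consider the main chain and the chain defining $X_k^m$. Each of their excursions that intersects $[k-m,k+m]$ starts at an unmarked time, and so has length at most $mn^{-\alpha\delta/4}$. By Lemma \ref{lem:meet}, outside a negligible event the two orbits agree from time $k$ on. The interval $\mathcal C_k^m$ has length at most $2^{1-n^{\alpha\delta/4}}$, so $|D_k|\le1/n$. We take the union of these negligible events over $k$.

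The intervals $J_j$ of regular marks are disjoint, and each contributes at most $n^{-\delta_1}R_j$ to $D$. Every other mark contributes at most $CR_j$. Since $|\cM|\le3n^\delta$, the first bound follows. The second holds because $\hat r_j=r_j\le M_n+1$ at a regular mark.
\end{proof}

\begin{lemma}\label{lem:Q}
For all $t>0$,
$$P(n^\delta Q>t)\le Cn^{1+(p+2)\delta}\bigl(n^{-\delta_1}t^{-p}+\max(t,n^{\kappa'})^{-p}\bigr).$$
\end{lemma}

\begin{proof}
We claim that for $10w<j<n-10w$, on the event $\{j\in\cM,\ R_j\le n^{\kappa'}\}$,
\begin{equation}\label{eq:regular}
P(j\text{ is not regular}\mid\xi_j)\le Cn^{\delta-\delta_1}.
\end{equation}
First, another mark lies within $10w$ of $j$ with probability at most $Cw\zeta\le Cn^{\delta-\delta_1}$. Second, $\hat r_j\ne r_j$ requires that the two chains do not meet in $[j-m,j-1]$. That event is independent of $\xi_j$ and has probability $\la m^{1-p}$. Third, if $j$ is isolated and $\hat r_j=r_j$, then for $k\in J_j$,
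$$D_k=(X_k-\tilde X_k)+(X_k^*-\bar f)\mathbf 1\{k\notin[j,j+r_j)\}-(X_k'-\bar f).$$
Given $\xi_j$ with $U_j\le\zeta$, both $X^*$ and $X'$ keep their laws. By Lemma \ref{lem:one} and \eqref{eq:max}, the largest norm of a sum of the right side over an interval $I\subset J_j$ has conditional mean $\la R_j^{1-\eta}$. It exceeds $n^{-\delta_1}R_j$ with conditional probability $\la n^{\delta_1}m^{-\eta}$. Since $\delta_1<\alpha\eta/4$, this proves \eqref{eq:regular}.

Now take a union bound over $j$ and use \eqref{eq:R}. The $O(w)$ indices near $0$ or $n$, and the event $R_j>n^{\kappa'}$, are counted separately. This gives
$$P(Q>t)\le Cn^{1+\delta/2}\bigl(n^{\delta-\delta_1}t^{-p}+\max(t,n^{\kappa'})^{-p}\bigr).$$
Replace $t$ by $n^{-\delta}t$.
\end{proof}

Integrate this bound, truncated at $1$. Using $D\le Cn$ on the negligible event, and $(p+2)\delta\le\delta_1/2$, we obtain
\begin{equation}\label{eq:ED}
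ED\le Cn^{\alpha(1-\delta_1/2)}+Cn^{1+\delta_1/2-(p-1)\kappa'}=O(n^{\alpha-\alpha\delta_1/2}).
\end{equation}

\subsection{Steering the Brownian motion}
If an isolated mark $j$ lies in $[iw,(i+1)w)$, then $[j,j+\hat r_j)\subset[iw,(i+2)w]$. Associate with $j$ the continuous function that starts at $0$, rises linearly by $\hat r_j/2$ on each of $[(i-1)w,iw]$ and $[(i+2)w,(i+3)w]$, and is constant elsewhere. Let $\tilde L$ be the sum of these functions. The contribution of $j$ to $L-\tilde L$ is supported within $3w$ of $j$. By isolation and \eqref{eq:R},
\begin{equation}\label{eq:half}
\sup_t|L_t-\tilde L_t|\le\tfrac12\max_{j\text{ isolated}}\hat r_j,\qquad\sup_tE|L_t-\tilde L_t|\le Cwm\zeta\le Cn^{\alpha+\delta-\delta_1}.
\end{equation}

Let $G\in\mathbb R^{dN}$ list the increments of $(w\Sigma)^{-1/2}W'$ over the intervals $[(i-1)w,iw]$, $1\le i\le N$. Let $H$ list those of $(w\Sigma)^{-1/2}c(\tilde L-E\tilde L)$. Then $G$ is standard normal, $H$ is centered and $\cH$-measurable, and
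$$|H|\le\varrho:=CN^{3/2}n^{\kappa'-1/2}\le1 .$$
Take $G'$ from Lemma \ref{lem:absorb}. Let $W$ have the normalized increments $G'$ over these intervals, and the same bridges as $W'$ inside them. The bridges are independent of $(G,H)$, so $W$ is a Brownian motion with covariance $\Sigma$. Since $\tilde L-E\tilde L$ is linear on each interval,
\begin{equation}\label{eq:steer}
\sup_{t\le n}|W_t'+c(\tilde L_t-E\tilde L_t)-W_t|\le C\sqrt{wN}\,\varrho^2(1+|G'|).
\end{equation}
The right side has $L^p$ norm at most $CN^4n^{2\kappa'-1/2}=O(n^{\alpha-\delta_1})$.

To conclude, write
\begin{multline*}
S_t-W_t=(S_t'-W_t')+\bigl(W_t'+c(\tilde L_t-E\tilde L_t)-W_t\bigr)\\
+c(L_t-\tilde L_t)-cE(L_t-\tilde L_t)+\sum_{k<t}(D_k-ED_k),
\end{multline*}
with the last sum interpolated linearly. By \eqref{eq:bulk}, \eqref{eq:ED}, \eqref{eq:half}, \eqref{eq:steer} and Lemma \ref{lem:D},
$$\Delta_n\le\tfrac12|c|M_n+Cn^\delta Q+\mathcal E,\qquad\|\mathcal E\|_p=O(n^{\alpha-\alpha\delta/4}).$$
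Here $\mathcal E$ includes $Cn$ times the indicator of the negligible event. Markov's inequality gives $P(\mathcal E>t)\le Cn^{1-\delta/4}t^{-p}$. The bound in Lemma \ref{lem:Q} is at most $Cn^{1-\delta_1/2}t^{-p}$ for $t\le n^\kappa$, and at most $Cn^{1+\eps/2}t^{-p}$ for all $t$. This proves (2) with $\delta_0=\delta/5$.\qed

\section{Application to rates in the invariance principle}\label{sec:rates}

We now use the full precision of Lemma \ref{lem:key}.

\begin{lemma}\label{lem:M}
The following hold for almost every $\omega$.
\begin{enumerate}
\item If $t=t(n)\le n/2$ and $t/a_n\to\infty$, then $P(M_n\ge t)\sim\theta(n-t)u(t)$.
\item $P(M_n<ya_n)\to\exp(-y^{-p})$ for $y>0$, and $E(M_n/a_n)^q\to\Gamma(1-\alpha q)$ for $1\le q<p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $t$ to be an integer with $\log^4n\le t\le\lceil n/2\rceil$. Put $F_j=\{r_j>t\}$. Then $\{M_n\ge t\}=\bigcup_{j=0}^{n-t}F_j$, and for $j\ge1$,
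$$F_j=\bigl\{\tfrac12<z_{j-1}\le\tfrac12+\tfrac12x_t(\sigma^j\omega)\bigr\}.$$
By Lemma \ref{lem:key} and Borel--Cantelli, $x_t(\sigma^j\omega)\sim u(t)$ uniformly in such $t$ and in $0\le j\le n$. So $P(F_j)=\frac12u(t)(h_{0,j-1}(\frac12)+o(1))$ uniformly, and \eqref{eq:mean} gives
$$\sum_{j=0}^{n-t}P(F_j)\sim\theta(n-t)u(t).$$
By \eqref{eq:r}, $F_j\subset\{U_j\le Cu(t)\}$. Hence $P(F_i\cap F_j)\le Cu(t)^2$ for $i\ne j$, and (1) follows from Bonferroni's inequalities.

For (2), take $t=\lceil ya_n\rceil$, so that the sum above tends to $y^{-p}$. Let $l=\lfloor\sqrt n\rfloor$, and let $\hat F_j$ be the event $F_j$ for the chain started uniformly at $\max(j-l,0)$. The two events can differ only if $U_j\le Cu(t)$ and the chains are distinct and fail to meet before $j$. So $\sum_jP(F_j\triangle\hat F_j)\la l^{1-p}$, and this sum tends to $0$.

The event $\hat F_j$ depends only on $\xi_{j-l},\dots,\xi_j$, and is contained in $\{U_j\le C/n\}$. In the $i$th factorial moment of $\sum_j\mathbf 1_{\hat F_j}$, the tuples with two indices within distance $l$ thus contribute $O(l/n)$, and the other terms factorize. So this moment tends to $y^{-pi}$, and the sum is asymptotically Poisson with mean $y^{-p}$. This proves the convergence in law. The moments converge by \eqref{eq:Mtail} and Potter's bounds \cite{BGT}.
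\end{proof}

\subsection{Proof of Theorem \ref{thm:rates}}
The remark about $d=1$ is Lemma \ref{lem:positive}. By Brownian scaling and gluing, every coupling of $B_n$ and $B$ comes from a coupling of $z_0$ and $W$, with $\|B_n-B\|=\Delta_n/\sqrt n$. Since $u$ is regularly varying,
$$a_n=n^{\alpha+o(1)},\qquad t_n=n^{\kappa_0+o(1)},\qquad\kappa_0=\frac{3\alpha}{2+2\alpha}.$$
We have $\alpha<\kappa_0<(1+2\alpha)/4$, the second inequality being equivalent to $(1-\alpha)(1-2\alpha)>0$. We apply Theorem \ref{thm:coupling} with $\kappa>\kappa_0$.

Let $q<p$ and take $\eps<(\kappa-\alpha)(p-q)$. Integrate the tail bounds of Theorem \ref{thm:coupling} against $qt^{q-1}dt$. The range $t>n^\kappa$ in the upper bound contributes $O(n^{\alpha q+\eps-(\kappa-\alpha)(p-q)})$, and the rest contributes $O(n^{\alpha q(1-\delta_0)})$. Both are $o(a_n^q)$. So the infimum of $\|\Delta_n\|_q$ over couplings is $\frac12|c|\,\|M_n\|_q+o(a_n)$, and (1) follows from Lemma \ref{lem:M}(2).

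Next put $\pi_n=\theta nu(t_n)=|c|t_n/(2\sqrt n)$. For fixed $\lambda>0$, Lemma \ref{lem:M}(1) gives $P(M_n\ge\lambda t_n)\sim\lambda^{-p}\pi_n$, whereas $n^{1-\delta_0}t_n^{-p}=o(\pi_n)$. Apply Theorem \ref{thm:coupling} with $t$ an arbitrarily small multiple of $t_n$. We find
$$\inf P\bigl(\Delta_n/\sqrt n>\lambda\pi_n\bigr)\sim\lambda^{-p}\pi_n,$$
where the infimum is over couplings. For large $n$ this is less than $\lambda\pi_n$ if $\lambda>1$, and greater than $\lambda\pi_n$ if $\lambda<1$. This proves (2).

Let $q\ge p$. For the coupling in Theorem \ref{thm:coupling}(2), \eqref{eq:Mtail} gives $P(\Delta_n>t)\le Cn^{1+\eps}t^{-p}$. Also $\Delta_n\le Cn+\sup_{t\le n}|W_t|$. Hence $E\Delta_n^q=O(n^{1+q-p+2\eps})$. Conversely, $P(M_n\ge n/2)=n^{1-p+o(1)}$. So Theorem \ref{thm:coupling}(1) gives $P(\Delta_n\ge|c|n/8)\ge n^{1-p-o(1)}$ for every coupling. This proves (3).

Finally, consider the initial law $\mu_\omega$. By Goldstein's theorem \cite{Go}, two random sequences can be coupled to agree from a time $\tau$ on, where for every $k$ the probability $P(\tau>k)$ is the total variation distance between the laws of the sequences from time $k$ on. Apply this to the orbits with initial laws $dx$ and $\mu_\omega$. By \eqref{eq:h}, $P(\tau>k)\le k^{1-p+o(1)}$, so $E\tau<\infty$. On $[0,n]$ the two centered sums differ by at most $C(\tau\wedge n+E\tau)$. For $q<p$ and any fixed $\lambda>0$,
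$$\|\tau\wedge n\|_q\le n^{(q+1-p)_+/q+o(1)}=o(a_n),\qquad P(\tau>\lambda t_n)\le t_n^{1-p+o(1)}=o(\pi_n).$$
So (1) and (2) carry over by the triangle inequality.\qed

\section{Application to independent summands}\label{sec:iid}

The same construction works for random walks, with large steps in place of laminar phases. The exponents below are those expected from \cite{Bo,KMT}, but we are not aware of an earlier determination of the constants.

\begin{theorem}
Let $X_0,X_1,\dots$ be i.i.d.\ centered vectors in $\mathbb R^d$ with positive definite covariance $\Sigma$. Suppose that $P(|X_0|>t)\sim At^{-p}$, with $A>0$ and $p=1/\alpha>2$. Then \eqref{eq:explicit} holds with $|c|$ replaced by $1$.
\end{theorem}

\begin{proof}
Put $M_n=\max_{j<n}|X_j|$ and $\theta u(t)=At^{-p}$. Lemma \ref{lem:M}, with $t=o(n)$ in its first part, is then elementary. By Section \ref{sec:rates}, it suffices to prove the bounds of Theorem \ref{thm:coupling} with $|c|=1$. The lower bound follows from $2\Delta_n\ge M_n-\max_{j<n}|W_{j+1}-W_j|$.

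For the upper bound, keep the parameters of Section \ref{sec:proof}. Put $R_j=|X_j|$, and call $j<n$ a mark if $R_j>m$. This has probability at most $\zeta$, and \eqref{eq:R} holds. Obtain $X'$ by replacing each marked step by an independent sample of $X_0$ given $|X_0|\le m$. Then $X'$ is i.i.d., it is independent of $\cH=\sigma(\cM,(X_j)_{j\in\cM})$, and $\Cov X_0'=\Sigma+O(m^2\zeta)$. Apply Bernstein's inequality and Proposition \ref{prop:Z} to blocks of length $m^2$. This couples $S'$ to a Brownian motion with covariance $\Cov X_0'$, with error $\la m$ in $L^p$. A linear change of the covariance to $\Sigma$ costs $O(\sqrt n\,m^2\zeta)=O(m)$. So \eqref{eq:bulk} holds.

Replace $cL$ by the partial sums of the isolated marked steps. Replace $c\tilde L$ by the corresponding sum of ramps, now of height $X_j/2$. Declare every isolated mark regular. Then \eqref{eq:regular} reduces to its first step, so Lemma \ref{lem:Q} holds. So do \eqref{eq:half} and \eqref{eq:steer}, with $M_n$ in place of $\max\hat r_j$. In place of Lemma \ref{lem:D} we have
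$$D\le\sum_{j\in\cM}|X_j'|+|\cM|Q .$$
By independence, the first term has $L^p$ norm $\la n^\delta$. For the second, note that $R_j$ is independent of $|\cM\setminus\{j\}|$. A union bound therefore gives
$$P\bigl(|\cM|>3n^\delta,\ |\cM|Q>t\bigr)\le\sum_{j<n}P(2nR_j>t)\,P\bigl(|\cM\setminus\{j\}|>3n^\delta-1\bigr)\le t^{-p}.$$
Thus $|\cM|Q$ satisfies the tail bound of Lemma \ref{lem:Q}. So \eqref{eq:ED} holds, and the last paragraph of Section \ref{sec:proof} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} M. Antoniou and I. Melbourne, \emph{Rate of convergence in the weak invariance principle for deterministic systems}, Comm. Math. Phys. 369 (2019).

\bibitem{BB} W. Bahsoun and C. Bose, \emph{Mixing rates and limit theorems for random intermittent maps}, Nonlinearity 29 (2016); arXiv:1503.06157.

\bibitem{BBR} W. Bahsoun, C. Bose and M. Ruziboev, \emph{Quenched decay of correlations for slowly mixing systems}, Trans. Amer. Math. Soc. 372 (2019).

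\bibitem{BLW} I. Berkes, W. Liu and W. B. Wu, \emph{Koml\'os--Major--Tusn\'ady approximation under dependence}, Ann. Probab. 42 (2014).

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular variation}, Cambridge University Press, 1987.

\bibitem{Bo} A. A. Borovkov, \emph{On the rate of convergence for the invariance principle}, Theory Probab. Appl. 18 (1973).

\bibitem{CDKM} C. Cuny, J. Dedecker, A. Korepanov and F. Merlev\`ede, \emph{Rates in almost sure invariance principle for slowly mixing dynamical systems}, Ergodic Theory Dynam. Systems 40 (2020).

\bibitem{F} N. Fleming-V\'azquez, \emph{Rates of convergence in the multivariate weak invariance principle for nonuniformly hyperbolic maps}, arXiv:2503.16358.

\bibitem{FW} N. Fleming-V\'azquez and Z. Wang, \emph{Rates in the weak invariance principle for slowly mixing sequential dynamical systems}, arXiv:2611.12263.

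\bibitem{Go} S. Goldstein, \emph{Maximal coupling}, Z. Wahrsch. Verw. Gebiete 46 (1979).

\bibitem{G} S. Gou\"ezel, \emph{Statistical properties of a skew product with a curve of neutral points}, Ergodic Theory Dynam. Systems 27 (2007).

\bibitem{Ho} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. 58 (1963).

\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady, \emph{An approximation of partial sums of independent RV's, and the sample DF. I, II}, Z. Wahrsch. Verw. Gebiete 32 (1975) and 34 (1976).

\bibitem{K} A. Korepanov, \emph{Rates in almost sure invariance principle for dynamical systems with some hyperbolicity}, Comm. Math. Phys. 363 (2018).

\bibitem{KL} A. Korepanov and J. Lepp\"anen, \emph{Loss of memory and moment bounds for nonstationary intermittent dynamical systems}, Comm. Math. Phys. 385 (2021).

\bibitem{Li} T. Lindvall, \emph{On coupling of discrete renewal processes}, Z. Wahrsch. Verw. Gebiete 48 (1979).

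\bibitem{LSVW} Z. Liu, B. Saussol, S. Vaienti and Z. Wang, \emph{Quenched invariance principle with a rate for random dynamical systems}, arXiv:2506.13167.

\bibitem{LW} Z. Liu and Z. Wang, \emph{Wasserstein convergence rates in the invariance principle for deterministic dynamical systems}, Ergodic Theory Dynam. Systems 44 (2024).

\bibitem{LSV} C. Liverani, B. Saussol and S. Vaienti, \emph{A probabilistic approach to intermittency}, Ergodic Theory Dynam. Systems 19 (1999).

\bibitem{MW} I. Melbourne and Z. Wang, \emph{Wasserstein convergence rates in the invariance principle for nonuniformly hyperbolic flows}, arXiv:2509.07657.

\bibitem{MR} F. Merlev\`ede and E. Rio, \emph{Strong approximation for additive functionals of geometrically ergodic Markov chains}, Electron. J. Probab. 20 (2015).

\bibitem{Mo} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. 120 (1965).

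\bibitem{Pa} N. Paviato, \emph{Rates for maps and flows in a deterministic multidimensional weak invariance principle}, arXiv:2406.06123.

\bibitem{St} V. Strassen, \emph{The existence of probability measures with given marginals}, Ann. Math. Statist. 36 (1965).

\bibitem{V} C. Villani, \emph{Optimal transport: old and new}, Springer, 2009.

\bibitem{Z} A. Yu. Zaitsev, \emph{Estimates for the strong approximation in multidimensional central limit theorem}, Proceedings of the ICM (Beijing, 2002), Vol. III; arXiv:math/0304373.

\end{thebibliography}
\end{document}
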